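\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Exact and Optimal Universality from BEC Bloch-Sphere Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any entangling gate is universal when all single-qudit gates are available. A Bose-Einstein condensate (BEC) qubit of $N$ atoms has $d=N+1$ levels, but its native gates are only the rotations of its Bloch sphere. We determine exactly which two-BEC gates are universal together with these rotations. For $N\ge2$, an entangling gate is exactly universal if and only if it breaks time-reversal symmetry, apart from one exceptional group, $\mathrm{Spin}(10)$, for two BECs with $N=3$. In particular, the CZ gate used in Controlled-Bloch-Sphere Universality is universal for odd $N$ and is not universal for even $N$. We then show that rotations and one fixed Ising gate implement every unitary on $n\ge2$ BECs, exactly and without ancillas, with $O(d^{2n})$ gates in total. This count is optimal up to a constant independent of both $N$ and $n$.
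\end{abstract}

\maketitle

\section{Introduction}
A gate set is exactly universal if every unitary is, up to a phase, a finite product of its members. Two questions arise for any architecture: which gate sets have this property, and how long must the products be? For $d$-level systems both have been answered under the assumption that every single-qudit gate is available. The Brylinski theorem states that any entangling two-qudit gate is then exactly universal \cite{Bry,Harrow}. Bullock, O'Leary and Brennen obtained circuits of $O(d^{2n})$ two-qudit gates on $n$ qudits \cite{BOB}, and gate counts in this model continue to be refined \cite{Jiang}.

That assumption fails for Bose-Einstein condensate (BEC) qubits \cite{Byrnes}. A two-component BEC of $N$ atoms carries the representation of $\mathrm{SU}(2)$ of dimension $d=N+1$, and its Bloch-sphere rotations have three parameters instead of $d^2-1$. For this setting Fujii recently introduced Controlled-Bloch-Sphere Universality (CBSU) \cite{Fujii}, which requires control of the direction and the length of the Bloch vector, and examined three entangling gates against this criterion. That work does not determine which unitaries these gates generate with rotations alone. It also leaves open both efficiency and the implementation of gates between individual Fock levels.

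Several related results are known. Commutator arguments give controllability for particular bilinear couplings of collective spins in continuous time \cite{Byrnes,AD}. Oszmaniec and Zimbor\'as determined which extra gates make the rotations of a \emph{single} BEC universal, and found an invariant bilinear form as the obstruction \cite{OZ}. A similar dichotomy holds for many-qubit Hamiltonians \cite{BDNB}. As for gate counts, $O(N^2)$ geometric phase gates have been reported for one ensemble coupled to a bosonic mode \cite{OB}, and particular two-ensemble evolutions have been compiled into nonlinear collective gates \cite{CB}. To our knowledge, neither a criterion for arbitrary two-BEC gates nor an optimal gate count for several BECs has been given.

In this paper we provide both. Theorem~\ref{thm:class} is a necessary and sufficient condition for exact universality, for every two-BEC gate, every $N\ge2$ and every connected network. It shows that CBSU does not imply universality: the CZ gate of Refs.~\cite{Fujii,FujiiMBQC} fails for every even $N$. It also shows that the other two gates of Ref.~\cite{Fujii} are universal without any Fock-level control. Theorem~\ref{thm:opt} attains the optimal count $\Theta(d^{2n})$ with rotations and one fixed Ising gate. Here every gate is counted, and none has more than three free parameters.

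Our starting point for the first theorem is Racah's use of tensor operators as Lie algebra generators \cite{Racah}. The list of algebras in Lemma~\ref{lem:pair} belongs to the setting of Dynkin's classification \cite{Dynkin}, on which Ref.~\cite{OZ} relies. We give a direct proof because its intermediate steps extend to networks. For the second theorem we start from the exact number-selective phase gates that Fong and Lau obtained by quantum signal processing \cite{FL}. The new steps are an exact construction of two-level gates from a bounded number of such phases, and a way of applying them in parallel without an ancilla.

\section{Brylinski theorem with BECs}
\subsection{A Stokes-multipole form}
Let $a,b$ be the two modes of a BEC and let $\ket{k}$, $0\le k\le N$, be the Fock state with $k$ atoms in mode $a$. With $E=a^\dagger b$ and $F=b^\dagger a$, the Stokes operators are
\begin{equation}
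S^x=E+F,\quad S^y=-i(E-F),\quad S^z=[E,F].
\end{equation}
We have $S^z\ket{k}=\mu_k\ket{k}$ and $E\ket{k}=e_k\ket{k+1}$, where
\begin{equation}
\mu_k=2k-N,\qquad e_k=\sqrt{(k+1)(N-k)}.
\end{equation}
A \emph{rotation} is a gate $\exp(i\bm\theta\cdot\bm S)$ on one BEC. The coherent states are the rotations of $\ket{N}$.

Under rotations, the operators on one BEC decompose as $T_0\oplus\dots\oplus T_N$. The multipole space $T_p$ is irreducible of spin $p$ and has highest-weight vector $E^p$. The pairing $\Tr(AB)$ is nondegenerate on each $T_p$ and vanishes between different ones.

Time reversal is the antiunitary map defined by $\Theta\ket{k}=(-1)^k\ket{N-k}$. It satisfies $\Theta\bm S\Theta^{-1}=-\bm S$, so it commutes with rotations. On several BECs, $\Theta$ acts on all of them. The linear map $A\mapsto\Theta A^\dagger\Theta^{-1}$ reverses products, preserves the trace and sends $E$ to $-E$. It therefore equals $(-1)^p$ on $T_p$, and
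\begin{equation}\label{eq:sign}
\Tr(BAC)=(-1)^{p+q+r}\Tr(ABC)
\end{equation}
for $A\in T_p$, $B\in T_q$, $C\in T_r$. We call $(p,q,r)$ \emph{linked} if $\Tr(ABC)$ is not identically zero. By Eq.~\eqref{eq:sign} and cyclicity, the order within a triple is irrelevant.

\begin{lemma}\label{lem:link}
For ranks between $0$ and $N$:

(a) $(p,q,p+q)$ is linked.

(b) $(p,q,p+q-1)$ is linked if $p,q\ge1$.

(c) Let $N\ge2$ and $p\ge1$. If $(p,p,2)$ is not linked, then
\begin{equation}\label{eq:pell}
N(N+2)=3(p^2+p-1),
\end{equation}
so that $p\ge2$ and $N\ge3$, and $(p,p,3)$ is linked.
\end{lemma}

\begin{proof}
Part (a) follows from $E^pE^q=E^{p+q}$. For (b), the operator $[F,E^p]=-pE^{p-1}(S^z+p-1)$ lies in $T_p$, and its commutator with $E^q$ is $-2pqE^{p+q-1}\neq0$.

For (c), put $\lambda=N(N+2)$ and use the standard diagonal elements of $T_2$ and $T_3$,
\begin{equation}
Q_2=3(S^z)^2-\lambda,\quad Q_3=5(S^z)^3-(3\lambda-4)S^z.
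\end{equation}
The operator $E^pF^p$ is diagonal, with entries proportional to $\binom{k}{p}\binom{N-k+p}{p}$. After normalization these entries give $k-p$ the beta-binomial distribution with $N-p$ trials and both shape parameters $p+1$. Hence $\mu_k$ is distributed symmetrically about $p$, with variance $v=(\lambda-p^2-2p)/(2p+3)$. The averages of $Q_2$ and $Q_3$ are
\begin{equation}
\begin{split}
\langle Q_2\rangle&=3(p^2+v)-\lambda
=\frac{2p\,[3(p^2+p-1)-\lambda]}{2p+3},\\
\langle Q_3\rangle&=p\,(5p^2+15v-3\lambda+4).
\end{split}
\end{equation}
If $(p,p,2)$ is not linked, then $\langle Q_2\rangle=0$, which is Eq.~\eqref{eq:pell}. Substitution gives $\langle Q_3\rangle=-2p(p-1)(2p-1)\ne0$.
\end{proof}

On $n$ BECs, write $T_{\bm p}=T_{p_1}\otimes\dots\otimes T_{p_n}$ and $|\bm p|=\sum_ip_i$. We call $\bm p$ odd or even according to $|\bm p|$. Let $\mathfrak g\subseteq\mathfrak u(d^n)$ be a Lie algebra that contains $i\mathbb R$ and the generators of all rotations. The $T_{\bm p}$ are pairwise inequivalent irreducible representations of $\mathrm{SU}(2)^n$. Therefore $\mathfrak g_{\mathbb C}=\mathbb C\oplus\bigoplus_{\bm p\in\Lambda}T_{\bm p}$ for some set $\Lambda$ of nonzero indices. Applying Eq.~\eqref{eq:sign} to each factor of $\Tr([A,B]C)$ gives the following rule.

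\emph{Bracket rule. If $\bm p,\bm q\in\Lambda$, every $(p_i,q_i,r_i)$ is linked, and $|\bm p|+|\bm q|+|\bm r|$ is odd, then $\bm r\in\Lambda$.}

\subsection{Symmetric and exceptional gates of BECs}
A two-BEC gate $G$ is \emph{entangling} if it is neither $A\otimes B$ nor $(A\otimes B)\,\mathrm{SWAP}$. It is \emph{$\Theta$-symmetric} if $\Theta G\Theta^{-1}=e^{i\varphi}G$ for some $\varphi$. In that case $e^{i\varphi/2}G$ commutes with $\Theta$.

Let $\mathcal R_n$ be the group of unitaries on $n$ BECs that commute with $\Theta$, and let $\mathcal R_n^0$ be its identity component. Since $\Theta^2=(-1)^{nN}$, the group $\mathcal R_n$ is the orthogonal group $\mathrm O(d^n)$ for even $nN$, and the compact symplectic group on $\mathbb C^{d^n}$ for odd $nN$. Its Lie algebra corresponds to the set of all odd indices.

There is one more group for $N=3$. In this case $T_2$ is spanned by five anticommuting Hermitian involutions $\gamma_\alpha$, and their pairwise products span $T_1\oplus T_3$ \cite{Avron}. The ten matrices $\gamma_\alpha\otimes1\otimes\sigma^x$ and $1\otimes\gamma_\beta\otimes\sigma^y$ also anticommute. Their pairwise products, restricted to $\sigma^z=1$, give a half-spin representation of $\mathfrak{so}(10)$ on two BECs, with index set
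\begin{equation}
\Lambda_*=\{(1,0),(3,0),(0,1),(0,3),(2,2)\}.
\end{equation}
We write $\mathcal S=\mathrm U(1)\cdot\mathrm{Spin}(10)\subset\mathrm U(16)$ for the resulting group.

\subsection{The Brylinski theorem analogy with BECs}
Place $n$ BECs on the vertices of a connected graph, and allow a fixed gate $G$ on each edge, in at least one orientation. Let $\mathcal C_n(G)$ be the set of finite products of rotations, global phases and $G$. We do not assume access to $G^{-1}$. The case $N=1$ is covered by Refs.~\cite{Bry,Harrow}.

\begin{theorem}\label{thm:class}
Let $N\ge2$ and $n\ge2$, and let $G$ be entangling.

(i) If $G$ is $\Theta$-symmetric, then
\[
\mathrm U(1)\cdot\mathcal R_n^0\subseteq\mathcal C_n(G)\subseteq\mathrm U(1)\cdot\mathcal R_n .
\]

(ii) If $N=3$, $n=2$ and $G\in\mathcal S$, then $\mathcal C_2(G)=\mathcal S$.

(iii) In every other case, $\mathcal C_n(G)=\mathrm U(d^n)$.
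\end{theorem}

We first classify the Lie algebras on two BECs.

\begin{lemma}\label{lem:pair}
Let $N\ge2$ and $n=2$, and suppose that $\Lambda$ contains some $(p,q)$ with $p,q\ge1$. Then $\Lambda$ consists of all nonzero indices, or of all odd indices, or $N=3$ and $\Lambda=\Lambda_*$.
\end{lemma}

\begin{proof}
If $(p,p,2)$ is linked, bracketing $(p,q)$ with itself gives $(2,1)\in\Lambda$. Otherwise the same bracket gives $(3,0)\in\Lambda$, by Lemma~\ref{lem:link}(c). If $p\ge3$, bracketing $(p,q)$ with $(3,0)$ then gives $(p-2,q)\in\Lambda$, by Lemma~\ref{lem:link}(b). Equation~\eqref{eq:pell} has at most one positive solution $p$, so $(p-2,p-2,2)$ is linked and again $(2,1)\in\Lambda$. The remaining possibility is $p=2$, $N=3$. The same argument applies to $q$.

Thus $\Lambda$ contains $(2,1)$ or $(1,2)$, unless $N=3$ and $(2,2)$ is its only index with two nonzero entries. In the latter case we have found $(3,0),(0,3)\in\Lambda$. Neither $(2,0)$ nor $(0,2)$ is in $\Lambda$, because a bracket with $(2,2)$ would give $(1,2)$ or $(2,1)$. Hence $\Lambda=\Lambda_*$.

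By symmetry we may now assume $(2,1)\in\Lambda$. By Lemma~\ref{lem:link}(a,b), brackets with $(2,1)$ give the following moves within $\Lambda$, whenever both ends lie in $[0,N]^2$:
\begin{equation}\label{eq:moves}
\begin{aligned}
(x,y)&\leftrightarrow(x+1,y\pm1)&&(x\ge1),\\
(0,y)&\leftrightarrow(2,y)&&(y\ge1).
\end{aligned}
\end{equation}
Since $N\ge2$, the first move connects all points of equal parity in $[1,N]\times[0,N]$. The second attaches the remaining nonzero points. So the moves connect all nonzero indices of the same parity. The claim follows because $(1,0)\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The closure $\Gamma$ of $\mathcal C_n(G)$ is a closed subsemigroup of a compact group, and hence a compact Lie group. Let $\mathfrak g$ be its Lie algebra. It is normalized by $G$.

\emph{Two BECs.} Suppose first that no index in $\Lambda$ has two nonzero entries. Then $\mathfrak g=i\mathbb R\oplus\mathfrak g_1\oplus\mathfrak g_2$, where $\mathfrak g_i$ is traceless and acts on BEC $i$. Each $\mathfrak g_i$ is simple. Indeed, its center is zero by Schur's lemma, so it is a sum of simple ideals, each of which is a sum of multipole spaces. One ideal contains the rotation generators. Any other commutes with them and so vanishes.

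Conjugation by $G$ therefore permutes $\mathfrak g_1$ and $\mathfrak g_2$, and hence permutes the two full matrix algebras that they generate. Automorphisms of a matrix algebra are inner, so $G$ is not entangling. This contradiction shows that Lemma~\ref{lem:pair} applies.

If $\Lambda$ is the set of odd indices, then $G$ and $\Theta G\Theta^{-1}$ act identically on the Lie algebra of $\mathcal R_2$. By Schur's lemma, $G$ is $\Theta$-symmetric. If $\Lambda=\Lambda_*$, then $G$ induces an automorphism of $\mathfrak{so}(10)$. It is inner, since an outer automorphism exchanges the two inequivalent half-spin representations. By Schur's lemma, $G\in\mathcal S$. Conversely, $\Theta$-symmetry gives $\Gamma\subseteq\mathrm U(1)\cdot\mathcal R_2$, and $G\in\mathcal S$ gives $\Gamma\subseteq\mathcal S$. This proves the theorem for $n=2$, with $\Gamma$ in place of $\mathcal C_2(G)$.

\emph{Three or more BECs.} Suppose that $N=3$ and $G\in\mathcal S$. Every edge lies in a path of three vertices. On this path, bracketing $(2,2,0)$ with $(0,2,2)$ gives $(2,1,2)$, and bracketing $(2,1,2)$ with itself gives $(1,2,0)$. By Lemma~\ref{lem:pair}, $\Lambda$ contains all nonzero indices on that edge.

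In every case, then, $\Lambda$ contains $(2,1)$ on each edge. Since $(z,0,z)$ is always linked, the moves \eqref{eq:moves} can be made on any edge while the other entries stay fixed. Take a spanning tree and remove its leaves one at a time. If a leaf has a nonzero entry, use the moves to make it zero, leaving $1$ or $2$ on its neighbor according to parity. This connects every nonzero index, by reversible moves, to $(1,0,\dots,0)$ or to $(2,0,\dots,0)$.

Hence $\Lambda$ contains all odd indices. If $G$ is $\Theta$-symmetric, we also have $\Gamma\subseteq\mathrm U(1)\cdot\mathcal R_n$. Otherwise $\Lambda$ contains an even index by the two-BEC case, and so $\Gamma=\mathrm U(d^n)$.

\emph{Exactness.} We show that $\mathcal C_n(G)=\Gamma$, adapting Refs.~\cite{Bry,Harrow}. Let $\mathcal K$ be the group of local rotations and phases, with Lie algebra $\mathfrak k$. In all cases $\mathfrak g$ is the sum of $i\mathbb R$ and a simple algebra. The $\Gamma$-conjugates of $\mathfrak k$ span an ideal, which must therefore be $\mathfrak g$.

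Choose $t_1,\dots,t_m\in\Gamma$ so that the conjugates of $\mathfrak k$ by $t_1\cdots t_i$, $1\le i\le m$, span $\mathfrak g$. Spanning is an open condition, so we may take all $t_i\in\mathcal C_n(G)$. The map $(g_1,\dots,g_m)\mapsto t_1g_1\cdots t_mg_m$ from $\mathcal K^m$ to $\Gamma$ has surjective derivative at the identity. Thus $\mathcal C_n(G)$ contains a nonempty open subset $\mathcal O$ of $\Gamma$. For any $U\in\Gamma$, the open set $U\mathcal O^{-1}$ meets the dense set $\mathcal C_n(G)$. Hence $U\in\mathcal C_n(G)$.
\end{proof}

One extra BEC removes both obstructions. The idea is the familiar simulation of complex amplitudes by real ones \cite{BV}.

\begin{corollary}\label{cor:anc}
Let $G$ be any entangling gate. Every unitary on $n\ge2$ BECs can be implemented exactly with one additional BEC, coupled to the network, that starts and ends in $\ket{N}$.
\end{corollary}

\begin{proof}
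Write $U=e^X$ with $X$ anti-Hermitian. The operator $\hat X=X\otimes\proj{N}+\Theta X\Theta^{-1}\otimes\proj{0}$ commutes with $\Theta$. Hence $e^{\hat X}\in\mathcal R_{n+1}^0\subseteq\mathcal C_{n+1}(G)$.
\end{proof}

\subsection{The three cases of CBSU}
Let $N\ge2$. The gates of Ref.~\cite{Fujii} are diagonal, $G\ket{k,l}=g_{kl}\ket{k,l}$. Such a gate is entangling exactly when the matrix $(g_{kl})$ has rank at least two. It is $\Theta$-symmetric exactly when
\begin{equation}\label{eq:test}
g_{kl}\,g_{N-k,N-l}\ \text{is independent of } k,l.
\end{equation}

For $N=3$ we also need a test for $\mathcal S$. Each of the five spaces in $\Lambda_*$ contains one diagonal direction, and together these form a Cartan subalgebra of $\mathfrak{so}(10)$. A diagonal element of $\mathcal S$ centralizes it and so lies in the maximal torus. It thus equals $(A\otimes B)e^{i\varphi Q_2\otimes Q_2}$, with $A,B$ diagonal and $Q_2\propto\diag(1,-1,-1,1)$. In particular, rows $0$ and $3$ of $(g_{kl})$ are proportional, and so are rows $1$ and $2$.

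\emph{Case 1: Fock state and Fock state.} Take $G=\exp(it\proj{N,N})$ with $t\notin2\pi\mathbb Z$. The product in Eq.~\eqref{eq:test} takes both values $1$ and $e^{it}$, and rows $0$ and $N$ are not proportional. So $G$ is exactly universal with rotations. The two-level Hamiltonians assumed in Refs.~\cite{Brennen,Fujii} are not needed.

\emph{Case 2: Bloch sphere and Bloch sphere.} Take $G=\exp(itS^z\otimes S^z)$. Adjacent rows are proportional exactly when $t\in\frac\pi2\mathbb Z$, in which case $G$ is not entangling. The product in Eq.~\eqref{eq:test} is $e^{2it\mu_k\mu_l}$, which is constant exactly when $e^{4it\mu_l}=1$ for all $l$. Hence
\begin{equation}
G\ \text{is universal}\iff
\begin{cases}
t\notin\frac\pi2\mathbb Z&(N\text{ odd}),\\
t\notin\frac\pi4\mathbb Z&(N\text{ even}).
\end{cases}
\end{equation}
Up to rotations and a phase, the CZ gates of Refs.~\cite{Fujii,FujiiMBQC} are the cases $t=\pm\pi/4$. They reduce the scaling factor of Ref.~\cite{Fujii} to zero for every $N$, yet they are universal only for odd $N$.

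The failure for even $N$ is visible in state preparation. A product of coherent states satisfies $\langle\psi|\Theta\psi\rangle=0$, and rotations and CZ gates preserve this equation. The state $\phi=\ket{N/2}^{\otimes n}$ satisfies $\Theta\phi=\pm\phi$, so $|\langle\phi|\psi\rangle|=|\langle\phi|\Theta\psi\rangle|$. Bessel's inequality gives
\begin{equation}
|\langle\phi|\psi\rangle|^2\le\tfrac12
\end{equation}
for the output $\psi$ of any such circuit, however long. This does not conflict with the computation on encoded qubits in Ref.~\cite{FujiiMBQC}.

\emph{Case 3: Fock state and Bloch sphere.} Take $G=\exp(it\proj{N}\otimes S^z)$ with $t\notin\pi\mathbb Z$. For $k=N$ the product in Eq.~\eqref{eq:test} is $e^{it\mu_l}$, which is not constant. Rows $0$ and $N$ are not proportional. So $G$ is exactly universal with rotations.

\section{Universality at optimal cost}
Theorem~\ref{thm:class} gives no bound on circuit length. We now fix the gate
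\begin{equation}
W=\exp\Big(\frac{i\pi}{2d}\,S^z\otimes S^z\Big)
\end{equation}
and allow it on any pair of BECs. Its interaction time is of order $1/N$, the scale considered in Ref.~\cite{Byrnes}. The \emph{cost} of a circuit is its number of $W$ gates. After adjacent rotations are merged, a circuit of cost $m$ has at most $n+2m$ rotations. Inverting a circuit preserves its cost, because the rotation $e^{i\pi S^x/2}$ conjugates $W$ to $W^{-1}$. All constants implied by $O(\cdot)$ below are absolute.

\begin{theorem}\label{thm:opt}
Let $N\ge1$ and $n\ge2$. Without ancillas, and exactly up to a global phase, every unitary on $n$ BECs can be implemented at cost $O(d^{2n})$, and every pure state can be prepared from $\ket{N}^{\otimes n}$ at cost $O(d^n)$.

Conversely, for any fixed two-BEC Hamiltonian, even with freely chosen pulse durations, almost every unitary needs at least $(d^{2n}-3n-1)/7$ interaction pulses, and almost every state needs at least $(2d^n-3n-2)/7$.
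\end{theorem}

The converse is the usual dimension count \cite{SMB}. Circuits with $m$ pulses have finitely many layouts, each depending smoothly on $1+3n+7m$ real parameters. By Sard's theorem they cover a null set of unitaries if this number is below $d^{2n}$, and a null set of unit vectors if it is below $2d^n-1$. The rest of this section proves the upper bounds.

\subsection{Controlled rotations of the BEC Bloch sphere}
For $r$ control BECs with Fock labels $\bm k$, one target BEC and a real function $f$, define
\begin{equation}
M_f=\sum_{\bm k}\proj{\bm k}\otimes e^{if(\bm k)S^z}.
\end{equation}
We use Haah's factorization theorem \cite{Haah} in the following form. \emph{If a matrix Laurent polynomial $u(w)$ has only even powers, has degree at most $2N$, and lies in $\mathrm{SU}(2)$ for $|w|=1$, then}
\begin{equation}\label{eq:haah}
u(w)=g_0\prod_{i=1}^m\big[\diag(w,w^{-1})\,g_i\big]
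\end{equation}
\emph{with $m\le2N$ and constant $g_i\in\mathrm{SU}(2)$.}

\begin{lemma}\label{lem:mult}
The gate $M_f$ has cost at most $2N$ for $r=1$, and at most $6Nd^{r-1}$ in general.
\end{lemma}

\begin{proof}
For $r=1$ we follow the kernel method of Ref.~\cite{FL}, with a BEC in place of the qubit. Put $w_k=e^{i\pi\mu_k/(2d)}$. The $d$ points $z_k=w_k^2$ are equally spaced on the unit circle. On that circle define
\begin{equation}
P(z)=\sum_{k=0}^Ne^{if(k)}\,\Big|\frac1d\sum_{l=0}^N(z/z_k)^l\Big|^2 .
\end{equation}
This is a Laurent polynomial of degree at most $N$, and $P(z_k)=e^{if(k)}$. The nonnegative weights sum to one, so $|P|\le1$. By the Fej\'er-Riesz theorem, $1-|P|^2=|Q|^2$ for a Laurent polynomial $Q$ of degree at most $N$. Apply Eq.~\eqref{eq:haah} to
\begin{equation}
u(w)=\begin{pmatrix}P(w^2)&-\overline{Q(w^2)}\\ Q(w^2)&\overline{P(w^2)}\end{pmatrix}.
\end{equation}
When the control is in $\ket{k}$, the gate $W$ applies to the target the rotation representing $\diag(w_k,w_k^{-1})$. Replace each diagonal factor in Eq.~\eqref{eq:haah} by $W$, and each $g_i$ by the corresponding rotation of the target. The resulting circuit applies the rotation representing $u(w_k)=\diag(e^{if(k)},e^{-if(k)})$, as required.

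For $r>1$ we adapt the uniformly controlled rotations of Ref.~\cite{Mott}. The constant function and the functions $s_l(k)=1-2\delta_{kl}$, $1\le l\le N$, form a basis of the functions of $k$. Write $f=f_0+\sum_ls_l(k_r)f_l$, where each $f_l$ depends only on $k_1,\dots,k_{r-1}$. Let $Y_l=\exp(\frac{i\pi}2\proj{l}\otimes S^x)$ act on the last control and the target. It has cost at most $2N$ and conjugates $S^z$ to $s_l(k_r)S^z$. Thus
\begin{equation}
M_f=M_{f_0}\prod_{l=1}^NY_lM_{f_l}Y_l^{-1}.
\end{equation}
The worst-case costs satisfy $K_r\le dK_{r-1}+4N^2$, that is, $K_r+4N\le d(K_{r-1}+4N)$. The bound follows from $K_1\le2N$.
\end{proof}

\subsection{Two-level subspace Bloch spheres}
Let $Z_k=1-2\proj{k}$. Selective phases and displacements are known to approximate two-level gates \cite{Krast,Anand}. We need an exact version whose length does not grow with $N$, and obtain it by amplitude amplification \cite{BHMT}.

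\begin{lemma}\label{lem:refl}
For every $N\ge1$, every $k<N$ and every unit vector $u\in\operatorname{span}\{\ket{k},\ket{k+1}\}$, the reflection $1-2\proj{u}$ is a product of $O(1)$ factors, each of which is a rotation, $Z_k$ or $Z_{k+1}$.
\end{lemma}

\begin{proof}
For $N=1$ the reflection is a rotation conjugate of $Z_0$. For $N\ge2$, the rotation $e^{i\pi S^x/2}$ reverses the order of the levels and reduces $k=0$ to $k=N-1$. So assume $1\le k\le N-1$. Then $\rho=e_{k-1}/e_k$ satisfies $\frac12\le\rho^2\le2$. We also have $e_{k+1}^2\le2e_k^2$ and $e_{k-2}^2\le3e_k^2$. It follows that
\[
\|(E-F)^2\ket{k}\|^2\le(2+9+6)\,e_k^4 .
\]
For the rotation $R=\exp[s(E-F)/e_k]$ with $0\le s\le1/15$, Taylor's formula gives the real vector
\begin{equation}
\psi=R\ket{k}=\ket{k}+s\ket{k+1}-\rho s\ket{k-1}+\xi,
\end{equation}
where $\|\xi\|\le\sqrt{17}\,s^2/2\le s/5$.

Write $\psi=\cos\beta\,v+\sin\beta\,v^\perp$, where $v=\cos t\ket{k}+\sin t\ket{k+1}$ and $v^\perp$ is a unit vector orthogonal to both levels. Then $s/2\le\sin\beta\le2s$. Since $\pi/101<1/30$, by continuity we can choose $s$ so that $\beta=\pi/101$, and this $s$ exceeds $1/65$. The bounds $4s/5\le\tan t\le6s/(5-s)$ then give $1/100\le t\le1/10$.

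The operator $J=(RZ_kR^{-1})Z_kZ_{k+1}$ rotates the plane spanned by $v$ and $v^\perp$ through $2\beta$. Hence $V=J^{50}R$ sends $\ket{k}$ to $-v$, and $VZ_kV^{-1}=1-2\proj{v}$.

We have obtained one reflection, whose vector has polar angle $2t\ge1/50$ on the Bloch sphere of the two levels. Conjugation by $e^{i\varphi S^z}$ gives every azimuth. Suppose that a polar angle $\vartheta\le\pi/3$ is available, and conjugate one such reflection by another. As their relative azimuth runs from $0$ to $\pi$, the polar angle of the result runs continuously from $\vartheta$ to $3\vartheta$. Four such rounds cover $[2t,\pi/3]$, and a fifth covers $[\pi/3,\pi]$. Finally, multiplication by $Z_kZ_{k+1}$ replaces a Bloch vector by its antipode, which covers $[0,2t]$.
\end{proof}

Let $\sigma^x,\sigma^z$ be the Pauli operators on levels $k,k+1$ of a target BEC. A \emph{controlled two-level gate} applies to these levels an element of $\mathrm{SU}(2)$ that depends arbitrarily on the Fock labels of the controls. It fixes the other levels.

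\begin{lemma}\label{lem:layer}
Single out one of $r\ge1$ controls, and a set $B$ of its levels. Suppose that for $\kappa=k$ and $\kappa=k+1$ there is a diagonal gate on this control and the target, of cost at most $K$, that acts as $\pm Z_\kappa$ whenever the control lies in $B$. Then every controlled two-level gate that is trivial outside $B$ has cost $O(K+d^r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:refl} there are words $X$ and $H$ of bounded length that act as $\sigma^x$ and $(\sigma^x+\sigma^z)/\sqrt2$ on the two levels and fix the others. Substitute the given diagonal gates for $Z_k$ and $Z_{k+1}$. The resulting circuits $\tilde X,\tilde H$ cost $O(K)$ and preserve the Fock labels of the controls. On $B$ they equal $\pm X$ and $\pm H$.

Let $f$ vanish outside $B$. Since $X^{-1}S^zX-S^z=2\sigma^z$,
\begin{equation}\label{eq:comm}
\tilde X^{-1}M_f\tilde XM_f^{-1}=\sum_{\bm k}\proj{\bm k}\otimes e^{2if(\bm k)\sigma^z}.
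\end{equation}
Outside $B$ the gate $M_f$ is the identity, so the unspecified action of $\tilde X$ cancels there. Conjugating Eq.~\eqref{eq:comm} by $\tilde H$ replaces $\sigma^z$ with $\sigma^x$. By the Euler decomposition, three such gates give any controlled two-level gate on $B$. Lemma~\ref{lem:mult} bounds the cost.
\end{proof}

For $s\ge0$ let $B_s$ be the set of levels $l$ for which $\mu_l$ is an odd multiple of $2^s$. Consider
\begin{equation}\label{eq:kick}
\exp\big(i\pi2^{-s}\,\proj{\kappa}_{\rm target}\otimes S^z_{\rm control}\big).
\end{equation}
This gate has cost at most $2N$, by Lemma~\ref{lem:mult} with the two roles exchanged. It acts as $Z_\kappa$ when the control lies in $B_s$. Thus Lemma~\ref{lem:layer} applies to each $B_s$ with $K=2N$.

\subsection{Two BECs with odd $N$}
For two BECs, a controlled two-level gate on $B$ acts independently on disjoint pairs of Fock states. We call this family of pairs a \emph{layer}. For a known input vector, the gate can move all the amplitude of each pair onto a designated member. A \emph{sweep} of a set $\Omega$ of Fock states is a sequence of layers, with pairs inside $\Omega$, that moves any vector supported on $\Omega$ to one fixed Fock state in this way.

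A sweep also implements diagonal gates. Its pairs form a connected graph on $\Omega$, so every real function on $\Omega$ with zero sum is a linear combination of the differences $\delta_x-\delta_y$ over pairs $\{x,y\}$. Choosing diagonal elements of $\mathrm{SU}(2)$ in each layer therefore gives any diagonal gate of determinant one on $\Omega$, extended by the identity, at the cost of the sweep.

For odd $N$, the set $B_0$ contains every level, so every layer costs $O(d)$. Use $N$ layers to move the second BEC to $\ket{0}$, and $N$ more to move the first. This is a sweep of all Fock states, of cost $O(d^2)$.

\subsection{Two BECs with even $N$}
For even $N$ there are about $\log_2N$ nonempty sets $B_s$, and the level with $\mu=0$ lies in none of them. We must avoid paying for each set separately, and we must reach the missing level.

Label the Fock states by the integers $(x,y)=(\mu_k/2,\mu_l/2)\in[-j,j]^2$, where $j=N/2$. Let $\nu(x)$ be the exponent of $2$ in $x$, with $\nu(0)=\infty$. By Eq.~\eqref{eq:kick}, a layer whose control coordinate has a fixed finite value of $\nu$ costs $O(d)$. We first sweep the set $\Omega$ of all states except $(0,0)$.

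1. For each $s\ge1$ with $2^s\le j$, and each multiple $x\in[-j,j]$ of $2^s$, choose $x'=x\pm1$ in $[-j,j]$. Use one layer to move $(x,y)$ to $(x',y)$ for all $y$ with $\nu(y)=s$. Do the same with the coordinates exchanged. A state of $\Omega$ with two even coordinates is emptied at $s=\min\{\nu(x),\nu(y)\}$, and it is not refilled, because $x'$ is odd. The number of layers is at most $2\sum_{s\ge1}3j/2^s=3N$.

2. For all odd $y$ at once, move the first coordinate to $x=1$. All remaining amplitude now has odd $x$.

3. For all odd $x$ at once, move the second coordinate to $y=1$.

4. For $y=1$, move the first coordinate to $x=1$.

Steps 2 to 4 take $N$ layers each, and no pair contains $(0,0)$. So $\Omega$ has a sweep of cost $O(d^2)$.

Consequently every diagonal gate of determinant one whose entry at $(0,0)$ is $1$ has cost $O(d^2)$. Such a gate can act as $\pm Z_\kappa$ on the line $y=0$: choose the sign that makes the entry at $(0,0)$ equal to $1$, and correct the determinant at $(1,1)$. Lemma~\ref{lem:layer} therefore applies to $B=\{y=0\}$ with $K=O(d^2)$. It supplies a layer of cost $O(d^2)$ that moves $(0,0)$ to $(1,0)$. Placing this layer first gives a sweep of all Fock states, of cost $O(d^2)$.

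\subsection{Any number of BECs}
We claim that on $n\ge2$ BECs the following tasks have cost $O(d^n)$:

(A) mapping a given unit vector to a fixed Fock state, up to a phase;

(B) implementing a given diagonal gate, up to a phase.

The sweeps above prove this for $n=2$. For larger $n$, first note that an uncontrolled $\mathrm{SU}(2)$ gate on two adjacent levels costs $O(d^2)$. To see this, take any other BEC as a control and apply the gate separately on each of the $O(\log d)$ sets $B_s$ and, for even $N$, on the level $\mu=0$. We may therefore use the uncontrolled gates $i\sigma^x$ and $i(\sigma^x+\sigma^z)/\sqrt2$ as $\tilde X$ and $\tilde H$ in Eq.~\eqref{eq:comm}, with no restriction on $f$. Thus every controlled two-level gate with $r\ge2$ controls costs $O(d^r)$.

Let $n\ge3$. Take $N$ such gates with the last BEC as target and the others as controls, one for each pair of adjacent levels. They cost $O(d^n)$ in total. For (A), they move the last BEC to $\ket{0}$. For (B), they implement the phase function minus its average over the last label. Either task is then reduced to the same task on $n-1$ BECs. Since $\sum_{i\le n}d^i\le2d^n$, the claim follows.

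To prepare a state $\psi$, apply (A) for $\ket{N}^{\otimes n}$ and then the inverse of (A) for $\psi$. For a unitary $U$ we use the spectral decomposition, as in Ref.~\cite{BOB}. Let $\psi_\alpha$ be an orthonormal eigenbasis with eigenvalues $e^{i\varphi_\alpha}$, and let $V_\alpha$ map $\psi_\alpha$ to the fixed Fock state $\ket{o}$. Then
\begin{equation}
U=\prod_{\alpha=1}^{d^n}V_\alpha^{-1}\,e^{i\varphi_\alpha\proj{o}}\,V_\alpha .
\end{equation}
Each of the $d^n$ factors costs $O(d^n)$ by (A) and (B). This completes the proof of Theorem~\ref{thm:opt}.

\section{Conclusion and Discussion}
We have replaced the CBSU criterion by a necessary and sufficient condition for exact universality. Apart from the group $\mathcal S$ for two BECs of three atoms, time-reversal symmetry is the only property that can prevent an entangling gate from being universal with Bloch-sphere rotations. This obstruction occurs for the CZ gate at every even $N$, and one auxiliary BEC removes it. The fixed gate $W$ needs no auxiliary BEC and reaches every unitary with the optimal order of gates.

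Our construction also supplies the Fock-level operations that Ref.~\cite{Fujii} assumed. If a second BEC is held in $\ket{N}$, it lies in a single set $B_s$. Lemma~\ref{lem:layer} then gives any $\mathrm{SU}(2)$ gate on two adjacent Fock levels exactly, with $O(N)$ uses of $W$.

Several limitations remain. The constant in Theorem~\ref{thm:opt} is large, mainly because of Lemma~\ref{lem:refl}, and we have not tried to reduce it. We assumed equal and known atom numbers and perfect gates, and in Theorem~\ref{thm:opt} we assumed that any pair of BECs can interact. We do not know whether the CZ gate for odd $N$ also attains the count $O(d^{2n})$ uniformly in $N$. Robustness to atom loss and to number fluctuations is a natural next question, since the power of that gate changes when the atom number changes by one.

\begin{thebibliography}{99}
\bibitem{Bry} J.-L. Brylinski and R. Brylinski, in \emph{Mathematics of Quantum Computation} (Chapman \& Hall/CRC, 2002), arXiv:quant-ph/0108062.
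\bibitem{Harrow} A. W. Harrow, Exact universality from any entangling gate without inverses, arXiv:0806.0631.
\bibitem{BOB} S. S. Bullock, D. P. O'Leary, and G. K. Brennen, Phys. Rev. Lett. \textbf{94}, 230502 (2005).
\bibitem{Jiang} G.-L. Jiang and H.-R. Wei, arXiv:2604.11534; G.-L. Jiang, arXiv:2607.08200.
\bibitem{Byrnes} T. Byrnes, K. Wen, and Y. Yamamoto, Phys. Rev. A \textbf{85}, 040306(R) (2012).
\bibitem{Fujii} G. Fujii, Universality in terms of the BECs Bloch-sphere manipulations, arXiv:2609.23046.
\bibitem{AD} F. Albertini and D. D'Alessandro, Subspace controllability of multi-partite spin networks, arXiv:2006.11402.
\bibitem{OZ} M. Oszmaniec and Z. Zimbor\'as, Phys. Rev. Lett. \textbf{119}, 220502 (2017).
\bibitem{BDNB} M. J. Bremner, J. L. Dodd, M. A. Nielsen, and D. Bacon, Phys. Rev. A \textbf{69}, 012313 (2004).
\bibitem{OB} O. Chandra, Y. Ouyang, G. Muraleedharan, and G. Brennen, arXiv:2607.02346; see also Y. Ouyang and G. K. Brennen, arXiv:2602.13638.
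\bibitem{CB} M. Chaudhary and T. Byrnes, arXiv:2610.22207.
\bibitem{FujiiMBQC} G. Fujii, Measurement-based quantum computation using two-component BECs, arXiv:2203.08993.
\bibitem{Racah} G. Racah, Phys. Rev. \textbf{76}, 1352 (1949).
\bibitem{Dynkin} E. B. Dynkin, Maximal subgroups of the classical groups, Amer. Math. Soc. Transl. Ser. 2 \textbf{6}, 245 (1957).
\bibitem{FL} P.-T. Fong and H.-K. Lau, Engineering non-Gaussian bosonic gates through quantum signal processing, arXiv:2508.20261.
\bibitem{Avron} J. E. Avron, L. Sadun, J. Segert, and B. Simon, Commun. Math. Phys. \textbf{124}, 595 (1989).
\bibitem{BV} E. Bernstein and U. Vazirani, SIAM J. Comput. \textbf{26}, 1411 (1997).
\bibitem{Brennen} G. K. Brennen, D. P. O'Leary, and S. S. Bullock, Phys. Rev. A \textbf{71}, 052318 (2005).
\bibitem{SMB} V. V. Shende, I. L. Markov, and S. S. Bullock, Phys. Rev. A \textbf{69}, 062321 (2004).
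\bibitem{Haah} J. Haah, Quantum \textbf{3}, 190 (2019).
\bibitem{Mott} M. M\"ott\"onen, J. J. Vartiainen, V. Bergholm, and M. M. Salomaa, Phys. Rev. Lett. \textbf{93}, 130502 (2004).
\bibitem{Krast} S. Krastanov \emph{et al.}, Phys. Rev. A \textbf{92}, 040303(R) (2015).
\bibitem{Anand} N. Anand, J. Marshall, J. Saied, E. Rieffel, and A. Morello, arXiv:2603.02659.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\end{thebibliography}
\end{document}
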